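# $L^p$ Riemannian structures, the Stokes formula and the signature operator

Claude

*Autonomous unpublished manuscript*

### Abstract

Hilsum's theorem on the signature operator of an $L^p$ Riemannian structure is false as stated. In every dimension $n\ge2$, some metric on the torus satisfies its hypotheses and gives an operator without the asserted symmetry. That symmetry holds exactly when the metric satisfies the $L^2$ Stokes formula. For all such metrics we give a short proof of the theorem, with the original summability exponent. These metrics exist on compact quasiconformal manifolds, and on compact manifolds whose changes of charts have derivatives in $L^\nu$ with $\nu>n(n+1)$.

### Introduction

Teleman [15] constructed the signature operator of a Lipschitz manifold. Connes, Sullivan and Teleman [7] treated quasiconformal manifolds of even dimension. Hilsum [10] then considered unbounded measurable metrics whose spaces $\Omega^k$ of square integrable forms lie, near the middle degree, between suitable Lebesgue spaces.

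Let $V$ be a compact oriented manifold of dimension $n$, and put $m=\lfloor n/2\rfloor$. To a finite cover $\mathcal O$ by charts, Hilsum attaches a class $\mathcal R(\mathcal O)$ of such metrics, and to each metric $g$ an exponent $n(g)\ge n$. The definitions are recalled below. Let $d$ be the distributional exterior derivative and $\tau$ the Hodge involution. Put $D=\tau d$ for odd $n$ and $D=d+d^*$ for even $n$.

The main theorem of [10] asserts conclusions 1) and 2) below, and uniqueness up to homotopy, for every $g\in\mathcal R(\mathcal O)$. **It cannot be proved in that generality, because it is false.** Call $g$ a *Stokes metric* if
$$\int_V d\alpha\wedge\beta+(-1)^{\deg\alpha}\int_V\alpha\wedge d\beta=0\tag{S}$$
for all $\alpha,\beta\in\operatorname{dom}d$ of degrees $n-m-1$ and $m$.

THEOREM. *Let $g\in\mathcal R(\mathcal O)$ be a Stokes metric and let $N=n(g)$.*

1) *For odd $n$, the operator $D$ is self-adjoint on $\Omega^m$, and $D(1+D^2)^{-1}\in\mathcal L^{N+}$.*

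2) *For even $n$, the operator $D:\Omega^m\to\Omega^{m-1}\oplus\Omega^{m+1}$ is closed and densely defined, it anticommutes with $\tau$, and $(1+D^2)^{-1/2}\in\mathcal L^{N+}(\Omega^m)$.*

3) *Up to unbounded homotopy, $D$ does not depend on the Stokes metric. Two covers give the same homotopy class whenever their union carries a Stokes metric.*

*If $g$ is not a Stokes metric, the self-adjointness in* 1) *or the anticommutation in* 2) *fails. This happens in every dimension $n\ge2$.*

Thus [10, Theorem 2.7] becomes true when $\mathcal R(\mathcal O)$ is replaced by its subset of Stokes metrics, both there and in the standing hypothesis [10, 2.6]. For $n\neq2$ we also prove the summability estimate without (S). The error in [10] is the claim, in the proof of its Proposition 1.7, that smooth forms are a core for $d$.

Our proof rests on one inequality, (2.2) below. Applied to one operator it gives summability, and applied to a family it gives the compactness needed for the homotopy. It needs no reduction to the torus, no interpolation of operator ideals, no complex interpolation, and no separate study of the range of $d$ or of harmonic forms. No result of [10] is used.

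We also show that Stokes metrics exist on quasiconformal manifolds, and on manifolds differentiable of order $\nu>n(n+1)$. We do not recover the range $\frac12n(n+1)<\nu\le n(n+1)$ announced in [10], and we do not re-examine its computation of the Chern character.

The use of the Euclidean Green operator, its patching over charts, and the passage through the union of two covers come from [10]. Condition (S) is Cheeger's $L^2$ Stokes property [6]; see also [5]. Failure of density of smooth functions in weighted spaces was studied by Zhikov [16], and for forms by Balci and Surnachev [2]. Our example uses the map $x/|x|$, familiar from cavitation [3]. Deducing compactness from a regular decomposition is a known method for Hilbert complexes [1], [12]. The approximation in Lemma 1.3 goes back to Birman and Solomyak [4]. Our path of norms is an operator mean in the sense of [11], and its interpolation property is an elementary case of [8].

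## 1. $L^p$ metrics in a chart and on the torus

Let $U\subset\mathbf R^n$ be open and bounded, and let $e$ be the Euclidean metric. Lebesgue norms of forms always refer to $e$. A measurable metric $g$ defines Hilbert spaces $\Omega^k$ of complex $k$-forms, with direct sum $\Omega$. The pairing $\int\alpha\wedge\beta$ makes $\Omega^{n-k}$ the dual of $\Omega^k$.

We normalize the unitary involution $\tau$ as in [10], so that the formal adjoint of $d$ is $(-1)^{n+1}\tau d\tau$. An operator belongs to $\mathcal L^{N+}$ if its $j$-th singular value is $O(j^{-1/N})$.

*Definition* 1.1. A metric $g$ belongs to $\mathcal R(U)$ if $g\ge e$ and there are $1\le q\le2\le p\le\infty$ such that
$$L^p\subset\Omega^m,\qquad \Omega^{m+1}\subset L^q,\qquad \frac1{n(g)}:=\frac1n+\frac1p-\frac1q>0 .$$

This includes all the metrics of [10, Définition 1.1], with $p=p_m$, $q=q_{m+1}$ and the same $n(g)$. The inclusions are continuous by the closed graph theorem.

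Choose a measurable $e$-orthonormal coframe in which $g=\sum\lambda_j^2(e^j)^2$, with $\lambda_1\ge\dots\ge\lambda_n\ge1$. Writing $\lambda_I=\prod_{j\in I}\lambda_j$, we have
$$\|\omega\|^2=\int_U\sum_I|\omega_I|^2\,\frac{\lambda_{I^c}}{\lambda_I}\,dx.\tag{1.1}$$

LEMMA 1.2. *Let $g\in\mathcal R(U)$.*

a) *$\Omega^m\subset L^q$. For even $n$, also $\Omega^m\subset L^{p'}$ and $L^{q'}\subset\Omega^{m-1}$, where primes denote conjugate exponents.*

b) *$\lambda_1\in L^s$ for some $s$ with $n<s<\infty$. Hence $L^\infty\subset\Omega^k\subset L^1$ for every $k$, and every $1$-form of bounded $g$-length lies in $L^s$.*

c) *If $n\ge3$ and $k<n$, then $\Omega^k\subset L^{n/(n-1)}$.*

*Proof.* If $\omega\in\Omega^m$, then $dx_j\wedge\omega\in\Omega^{m+1}\subset L^q$ for every $j$, so $\omega\in L^q$. The rest of a) follows by duality.

Let $J=\{1,\dots,m+1\}$ and $|I|=m$. For a function $u$, the forms $ue^I$ and $u(\lambda_J/\lambda_I)e^J$ have the same norm in $\Omega$. So multiplication by $\lambda_J/\lambda_I$ maps $L^p$ into $L^q$. This means that $\lambda_J/\lambda_I\in L^s$, where $1/s=1/q-1/p<1/n$; if $s=\infty$, decrease it. The choice $I=\{2,\dots,m+1\}$ gives $\lambda_1\in L^s$. The rest of b) follows because the weights in (1.1) lie between $\lambda_1^{-n}$ and $\lambda_1^n$.

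For $n\ge3$, the choice $I=\{3,\dots,m+1\}\cup\{n\}$ gives $\lambda_1\lambda_2/\lambda_n\in L^n$. Hence $v=\lambda_1\cdots\lambda_{n-1}/\lambda_n$ lies in $L^{n/(n-2)}$. In degrees less than $n$, the weights in (1.1) are at least $1/v$. Hölder's inequality now gives c). $\square$

Let $T=\delta\Delta^{-1}$, where $\delta$ is the Euclidean codifferential and $\Delta^{-1}$ is convolution with the fundamental solution of the Laplacian. Then $dT+Td=1$ on compactly supported currents. The Calderón–Zygmund inequality [14] states that $\|\nabla T\omega\|_q\le C\|\omega\|_q$ for $1<q<\infty$. For $n=1$ this is trivial and also holds for $q=1$.

Let $E_\varepsilon$ replace the coefficients of a form by their averages on the cubes of a grid of mesh $\varepsilon\le1$.

LEMMA 1.3. *Let $1\le q\le2\le p\le\infty$ and $1/N=1/n+1/p-1/q>0$. As operators from $L^q(U)$ to $L^p(U)$,*
$$\operatorname{rank}E_\varepsilon T=O(\varepsilon^{-n}),\qquad \|T-E_\varepsilon T\|=O(\varepsilon^{n/N}).$$
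*Consequently, an operator between Hilbert spaces that factors through $T:L^q(U)\to L^p(U)$ belongs to $\mathcal L^{N+}$.*

*Proof.* Only $O(\varepsilon^{-n})$ cubes meet $U$. On each of them, the Sobolev–Poincaré inequality gives $\|u-E_\varepsilon u\|_p\le C\varepsilon^{n/N}\|\nabla u\|_q$. Sum over the cubes, using $q\le p$, and take $u=T\omega$. The Calderón–Zygmund inequality applies because the hypotheses force $q>1$ when $n\ge2$. $\square$

Here is the counterexample.

PROPOSITION 1.4. *For $n\ge2$, a flat $n$-torus carries a metric $g\ge e$ for which* (S) *fails, although $L^p\subset\Omega^k\subset L^q$ for all $k$ and all $q<2<p$.*

*Proof.* Take $\mathbf T^2\times\mathbf T^{n-2}$, with $\mathbf T^2$ large enough to contain a unit disc. Let $(r,\vartheta)$ be polar coordinates on the disc and $z$ the coordinates on $\mathbf T^{n-2}$. Put
$$g=dr^2+\lambda(r)^2r^2d\vartheta^2+dz^2,\qquad \lambda(r)=1+\log^2r$$
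for $r<1$, and $g=e$ elsewhere. The weights in (1.1) are $\lambda^{\pm1}$, and all powers of $\lambda$ are integrable. This gives the inclusions.

Let $\chi(r)$ be smooth, equal to $1$ near $0$ and to $0$ for $r\ge\frac12$. The functions $u=\chi\cos\vartheta$ and $v=\chi\sin\vartheta$ are bounded and lie in $W^{1,1}$. Their differentials lie in $\Omega^1$, because
$$\int_{r<1}|d\vartheta|_g^2\,d\mathrm{vol}_g=C\int_0^1\frac{dr}{r(1+\log^2r)}<\infty .$$
Therefore the forms
$$\alpha=u\,dz_1\wedge\dots\wedge dz_{n-m-1},\qquad \beta=dv\wedge dz_{n-m}\wedge\dots\wedge dz_{n-2}$$
belong to $\operatorname{dom}d$ (empty products equal $1$). They have degrees $n-m-1$ and $m$, and $d\beta=0$. But
$$\int_{\mathbf T^2}du\wedge dv=2\pi\int_0^1\chi\chi'\,dr=-\pi,$$
so $\int d\alpha\wedge\beta\ne0$. $\square$

The metric $2g$ also satisfies the strict lower bound required in [10]. By Lemma 2.2 below, it contradicts Proposition 1.7 and Theorem 2.7 of that paper.

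## 2. Manifolds with an $L^p$ structure

We keep the setting of [10]. A manifold is *differentiable of order $\nu$* if its changes of charts have weak derivatives in $L^\nu$. They are understood to preserve orientation and null sets, so that measurable forms, metrics and integrals are defined.

Let $V$ be compact, oriented and differentiable of order $m+1$. Let $\mathcal O$ be a finite cover by charts $\theta_i:\mathcal O_i\to U_i$; we identify $\mathcal O_i$ with $U_i$. A metric belongs to $\mathcal R(\mathcal O)$ if it belongs to every $\mathcal R(U_i)$, and $n(g)$ is the largest of the local exponents. Fix such a metric $g$.

Let $\mathcal B=\mathcal B(\mathcal O)$ be the dense subalgebra of $C(V)$ generated by the $C_c^\infty(U_i)$. For $f\in\mathcal B$, the form $df$ has bounded $g$-length. So $df\wedge$ is bounded on $\Omega$, and $df\in L^s$ in every chart. Let $\mathcal S=\mathcal S(\mathcal O)$ be the span of the forms that are smooth and compactly supported in some $U_i$. It is dense in $\Omega$.

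Write $d_i$ for the distributional derivative in $U_i$. A form $\omega\in\Omega^k$ belongs to $\operatorname{dom}d$ if the $d_i\omega$ are the restrictions of a single form $d\omega\in\Omega^{k+1}$. This defines a closed operator, which we use in the degrees $k=m$ and $k=n-m-1$.

Call a form $\eta$ of degree less than $n$ *admissible in $U_i$* if it has compact support there and both $\eta$ and $d_i\eta$ lie in $\Omega$. For $n=2$ we also require whichever of $\eta$ and $d_i\eta$ has degree one to lie in $L^s$.

LEMMA 2.1. *Let $\eta$ be admissible in $U_i$, and let $f\in\mathcal B$. Then $f\eta$ is admissible and $d_i(f\eta)=df\wedge\eta+f\,d_i\eta$. Moreover $\eta\in\operatorname{dom}d$ and $d\eta=d_i\eta$.*

*Proof.* Admissible forms lie in $L^{n/(n-1)}$. For $n\ge3$ this is Lemma 1.2 c). For $n\le2$, admissible functions are bounded by Sobolev's embedding, and admissible $1$-forms lie in $L^s$ by definition.

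The mollifications of $f$ converge locally uniformly, and their differentials converge in $L^n_{\rm loc}$. The product rule follows, and it shows that $f\eta$ is admissible. If $\deg\eta<n-1$, then $df\wedge\eta=d_i(f\eta)-f\,d_i\eta$ is also admissible, with derivative $-df\wedge d_i\eta$.

A test form $\beta$ of degree $l=n-1-\deg\eta$ in any chart is a sum of products $f_0\,df_1\wedge\dots\wedge df_l$ with $f_j\in\mathcal B$. By induction,
$$d_i(\beta\wedge\eta)=d\beta\wedge\eta+(-1)^l\beta\wedge d_i\eta .$$
The left side has integral zero. So $d_i\eta$ is the distributional derivative of $\eta$ in every chart. $\square$

In particular $\mathcal S\subset\operatorname{dom}d$, so $d$ is densely defined.

For odd $n$, let $D=\tau d$ act on $\mathcal H=\Omega^m$. For even $n$, let $D=d+d^*$ act on $\mathcal H=\Omega^{m-1}\oplus\Omega^m\oplus\Omega^{m+1}$, with $d=0$ on the last summand. In the even case $d^2=0$, so the orthogonal decomposition of a Hilbert complex [5] shows that $D$ is self-adjoint and that its domain is a core for $d$. The operator of [10] is the restriction of $D$ to $\Omega^m$, which is thus closed and densely defined.

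LEMMA 2.2. *The following conditions are equivalent:*

a) *$g$ is a Stokes metric;*

b) *$\mathcal S$ is a core for $d$;*

c) *$d^*=(-1)^{n+1}\tau d\tau$;*

d) *$D$ is self-adjoint ($n$ odd), or $D|_{\Omega^m}$ anticommutes with $\tau$ ($n$ even).*

*Proof.* The left side of (S) comes from a perfect pairing between $\Omega^{n-m-1}\oplus\Omega^{n-m}$ and $\Omega^m\oplus\Omega^{m+1}$. By definition, the graph of $d$ in either space is the annihilator of the graph of $d|_{\mathcal S}$ in the other. So the annihilator of the graph of $d$ is the closure of the graph of $d|_{\mathcal S}$. Each of a), b), c) says that this closure is the whole graph of $d$.

Clearly c) implies d), and for odd $n$ they are the same statement. For even $n$, condition d) gives $d^*\tau\beta=-\tau d\beta$ for $\beta$ in a core of $d|_{\Omega^m}$. The identity extends to the whole domain, and this is (S). $\square$

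Choose $\chi_i\in C_c^\infty(U_i)$ such that the sets $\{\chi_i=1\}$ cover $V$. The functions $\varphi_i=\chi_i\prod_{j<i}(1-\chi_j)$ lie in $\mathcal B$ and have sum $1$. Choose $\psi_i\in C_c^\infty(U_i)$ equal to $1$ on $\operatorname{supp}\chi_i$. With $T_i$ the operator $T$ of the chart $U_i$, put
$$K\omega=\sum_i\psi_iT_i(\varphi_i\omega),\qquad R\omega=\sum_i\Big(d\psi_i\wedge T_i(\varphi_i\omega)-\psi_iT_i(d\varphi_i\wedge\omega)\Big).$$
By Lemmas 1.2 a) and 1.3, the operators $K:\Omega^{m+1}\to\Omega^m$ and $R:\Omega^m\to\Omega^m$ lie in $\mathcal L^{n(g)+}$. For even $n$ so does $K:\Omega^m\to\Omega^{m-1}$, since the pair $(q',p')$ gives the same exponent as $(p,q)$. Define $Q\in\mathcal L^{n(g)+}$ by
$$Q=K\tau:\Omega^m\to\Omega^m\quad(n\text{ odd}),\qquad Q=(K^*,K):\Omega^{m-1}\oplus\Omega^{m+1}\to\Omega^m\quad(n\text{ even}).$$

LEMMA 2.3. *Suppose that $g$ is a Stokes metric or that $n\ne2$. Then every $f\in\mathcal B$ preserves $\operatorname{dom}d$, and $[d,f]=df\wedge$. Every $\omega\in\Omega^m\cap\operatorname{dom}d$ satisfies*
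$$\omega=\zeta+Kd\omega-R\omega,\qquad\text{where }\zeta\in\ker d,\text{ and }\zeta=dK\omega\text{ for even }n.\tag{2.1}$$
*If $\omega\in\Omega^m\cap\operatorname{dom}D$, and if $\omega\perp\ker D$ when $n$ is odd, then*
$$\|\omega\|\le\|QD\omega-R\omega\|.\tag{2.2}$$

*Proof.* First let $n\neq2$. The product of $\omega\in\operatorname{dom}d$ with any function in $C_c^\infty(U_i)$ is admissible. So Lemma 2.1 gives the product rule in every chart. In degree $m$, the identity $d_iT_i+T_id_i=1$ then gives
$$\zeta_i:=d_i\big(\psi_iT_i(\varphi_i\omega)\big)=\varphi_i\omega+d\psi_i\wedge T_i(\varphi_i\omega)-\psi_iT_i(d\varphi_i\wedge\omega+\varphi_i\,d\omega).$$
The right side lies in $\Omega^m$, and $d_i\zeta_i=0$. Thus $\zeta_i$ is admissible, and for even $n$ so is $\psi_iT_i(\varphi_i\omega)$. Apply Lemma 2.1 and sum over $i$ to obtain (2.1).

For $n=2$ the same argument applies to $\omega\in\mathcal S$, because all the $1$-forms that must be admissible lie in $L^s$. For $\zeta_i$ this follows from the Calderón–Zygmund inequality. Since $\mathcal S$ is a core, the product rule and (2.1) extend to $\operatorname{dom}d$.

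Finally, take the scalar product of (2.1) with $\omega$. The term $\langle\zeta,\omega\rangle$ vanishes for odd $n$, and equals $\langle\omega,K^*d^*\omega\rangle$ for even $n$. In both cases $\|\omega\|^2=\operatorname{Re}\langle QD\omega-R\omega,\omega\rangle$, which gives (2.2). $\square$

Let $\mathcal H'=(\ker D)^\perp$ for odd $n$, and $\mathcal H'=\Omega^m$ for even $n$.

THEOREM 2.4. *Let $g\in\mathcal R(\mathcal O)$.*

a) *If $g$ is a Stokes metric or if $n\ne2$, then $[D,f]$ is bounded for every $f\in\mathcal B$, and $(1+D^*D)^{-1/2}|_{\mathcal H'}\in\mathcal L^{n(g)+}$.*

b) *Suppose that $g$ and $g'\in\mathcal R(\mathcal O')$ are Stokes metrics, and that $\mathcal R(\mathcal O\cup\mathcal O')$ contains a Stokes metric (this is automatic if $\mathcal O\subset\mathcal O'$). Then their operators are joined by an unbounded homotopy.*

Together with Lemma 2.2 and Proposition 1.4, this gives the theorem of the introduction.

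To specify the meaning of b), put
$$A=D(1+D^2)^{-1}\quad(n\text{ odd}),\qquad A=(1+D^2)^{-1}|_{\Omega^m}\quad(n\text{ even}).$$
An *unbounded homotopy* is a family $(D_t)$ of self-adjoint operators on a Hilbert space $\mathcal H$ with a fixed action of $C(V)$, such that:

- the ends are unitarily equivalent to the given operators, and for even $n$ each $D_t$ anticommutes with $\tau$;
- the resolvents are strongly continuous, so that $(D_t)$ is a regular self-adjoint operator on the module $C([0,1],\mathcal H)$;
- $(A_t)$ is compact on this module, that is, it is a norm continuous family of compact operators;
- a dense $*$-subalgebra of $C(V\times[0,1])$ has bounded commutators with $(D_t)$.

The third condition is how we read "compact resolvent" in [10]. It cannot be taken literally, since $\ker D$ has infinite dimension for $n\ge3$, even for smooth metrics.

*Proof of* a). The commutators are bounded by Lemma 2.3 and passage to adjoints. Put $B=(1+D^*D)^{-1/2}|_{\mathcal H'}$. By (2.2),
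$$\|B\xi\|\le\|(Q\,DB-RB)\xi\|\qquad(\xi\in\mathcal H').$$
Since $DB$ is bounded, the operator on the right lies in $\mathcal L^{n(g)+}$. By the min-max principle, so does $B$. $\square$

*Proof of* b). First consider Stokes metrics $g_0\in\mathcal R(\mathcal O)$ and $g_1\in\mathcal R(\mathcal O_1)$ with $\mathcal O\subset\mathcal O_1$. For both metrics we use the operators $K$ and $R$ built from $\mathcal O$. We join the two norms by a path that stays equivalent to the norm of $g_1$ for all $t>0$, so that (S) cannot be lost along the way.

*The path.* Let $w$ be the field of positive endomorphisms of forms such that $\|\omega\|_0^2=\langle w\omega,\omega\rangle_1$. Put
$$W_t=\Big(\frac{w+t}{1+tw}\Big)^{1/2},\qquad 0\le t\le1 .$$
Then $W_1=1$, and $W_0:\Omega(g_0)\to\Omega(g_1)$ is unitary. For $t>0$, the operator $W_t$ is bounded and invertible on $\Omega(g_1)$, and norm continuous in $t$. If $\xi\in\Omega(g_0)\cap\Omega(g_1)$, then $W_t\xi$ is also continuous at $t=0$, by dominated convergence and the bound $W_t^2\le1+w$.

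In a coframe diagonalizing both metrics, the eigenvalues of $w$ on $e^I$ and $e^{I^c}$ are inverse to each other. The same is then true of $W_t$. Hence $W_t$ preserves the pairing $\int\alpha\wedge\beta$. In particular, $W_0$ intertwines the two Hodge involutions.

For $t>0$, pointwise minimization gives
$$\|W_t\omega\|_1^2=t\|\omega\|_1^2+(1-t^2)\inf_{\omega=\alpha+\beta}\big(\|\alpha\|_0^2+t^{-1}\|\beta\|_1^2\big).$$
So if an operator $X$ is bounded for both metrics, then $X_t=W_tXW_t^{-1}$ satisfies
$$\|X_t\|\le\max(\|X\|_0,\|X\|_1),\qquad 0\le t\le1.\tag{2.3}$$

On $\Omega(g_1)$ put $d_t=W_tdW_t^{-1}$, where $d$ is the operator of $g_1$ for $t>0$ and that of $g_0$ for $t=0$. Both metrics satisfy (S) and $W_t$ preserves the pairing, so
$$d_t^*=(-1)^{n+1}\tau d_t\tau .\tag{2.4}$$
Define $D_t$, $A_t$ and $Q_t$ from $d_t$ and $K_t$ by the same formulas as $D$, $A$ and $Q$. By (2.4), $D_t$ has the required symmetry. Conjugating (2.1) by $W_t$ and repeating the last step of Lemma 2.3 shows that (2.2) holds for every $t$.

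*Strong continuity.* Fix $t_0$. The graph of $d_{t_0}$ has a dense set of vectors that lie on sections $t\mapsto(W_t\beta,W_td\beta)$ of the graphs, continuous at $t_0$. For $t_0>0$ take any $\beta\in\operatorname{dom}d$; for $t_0=0$ take $\beta$ in the core $\mathcal S(\mathcal O)$. By (2.4), the orthogonal complements of the graphs have the same property. Hence the projections onto the graphs are strongly continuous.

Their matrix entries show that $(1+d_t^*d_t)^{-1}$, $(1+d_td_t^*)^{-1}$, $d_t(1+d_t^*d_t)^{-1}$ and $d_t^*(1+d_td_t^*)^{-1}$ are strongly continuous. So are $(1+D_t^2)^{-1}$ and $D_t(1+D_t^2)^{-1}$, and therefore the resolvents. This is immediate for odd $n$. For even $n$, use
$$(1+D^2)^{-1}=(1+d^*d)^{-1}+(1+dd^*)^{-1}-1,$$
$$D(1+D^2)^{-1}=d(1+d^*d)^{-1}+d^*(1+dd^*)^{-1}.$$

*Compactness.* Replace each $T_i$ by $E_\varepsilon T_i$ in $K$ and $R$. By Lemma 1.3, this approximates $K$ and $R$ in norm for both metrics at once. The approximants are finite sums of operators $\omega\mapsto(\int\omega\wedge\eta)\,\xi$ with $\xi,\eta\in\Omega(g_0)\cap\Omega(g_1)$. Conjugation by $W_t$ replaces $\xi,\eta$ by $W_t\xi,W_t\eta$, which are continuous in $t$. By (2.3), $K_t$ and $R_t$ are therefore norm continuous families of compact operators, and so is $Q_t$.

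Such families form a closed ideal in the $C^*$-algebra of bounded $*$-strongly continuous families. The family $Y_t=Q_tD_tA_t-R_tA_t$ lies in this ideal, and (2.2) gives $A_t^2\le Y_t^*Y_t$. Closed ideals are hereditary, so $(A_t)$ lies in it too.

*Commutators.* For $f\in\mathcal B(\mathcal O)$, the operator $[d_t,f]=W_t(df\wedge)W_t^{-1}$ is uniformly bounded by (2.3). It is multiplication by a matrix that depends continuously on $t$ at almost every point, so it is $*$-strongly continuous. The algebraic tensor product $\mathcal B(\mathcal O)\otimes C([0,1])$ is thus a suitable subalgebra.

In the general case, join both $g$ and $g'$ in this way to a Stokes metric in $\mathcal R(\mathcal O\cup\mathcal O')$, and concatenate the two paths. Away from the two ends, $W_t^{\pm1}$ are uniformly bounded, so both algebras have bounded commutators there. Take the algebra generated by the $f\otimes a$ and $f'\otimes a'$, where $f\in\mathcal B(\mathcal O)$, $f'\in\mathcal B(\mathcal O')$, $a$ vanishes near the end $g'$, and $a'$ vanishes near the end $g$. It is dense. $\square$

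## 3. Examples

3.1. *The metric of a cover.* The examples in [10, §3] use the sum of the Euclidean metrics of the charts. Even this metric can violate (S), on a manifold differentiable of every finite order.

Keep the notation of Proposition 1.4 and put $y=-\log r$. Let $b\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. For small $c>0$, define real functions $a_1,\dots,a_4$ by
$$a_1+ia_2=c\sum_{l\ge2\text{ even}}b(y-l)e^{il^2\vartheta},\qquad a_3+ia_4=c\sum_{l\ge3\text{ odd}}b(y-l)e^{il^2\vartheta}.$$
Then $a_j$ and $\partial_ya_j$ are small, and $\sum_j(\partial_\vartheta a_j)^2\asymp y^4$ for large $y$. The maps $\Phi_j(y,\vartheta,z)=(y+a_j,\vartheta,z)$ extend by the identity to homeomorphisms of the torus. They and their inverses are smooth away from $r=0$, with derivatives $O(1+y^2)$.

The standard charts and their composites with the $\Phi_j$ therefore form an atlas of every finite order. Near $r=0$ its metric is comparable to
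$$e+\sum_j\Phi_j^*e\asymp r^2\big(dy^2+(1+y^4)\,d\vartheta^2\big)+dz^2,$$
hence to the metric of Proposition 1.4. The $\Phi_j$ preserve $\alpha$ and $\beta$ near $r=0$. So these forms still belong to $\operatorname{dom}d$ and still violate (S).

3.2. *Construction of Stokes metrics.* We therefore choose the metric differently. Suppose that the changes of charts of $\mathcal O$ have derivatives in $L^\nu$, with $\nu>n$. Put $\kappa=1$ for odd $n$ and $\kappa=2$ for even $n$. Let $M$ be the Hardy–Littlewood maximal operator, which is bounded on $L^{\nu/\kappa}(\mathbf R^n)$ [14].

Let $u_i=\max_j|(\theta_j\theta_i^{-1})'|^\kappa$, each term being extended by zero. Following Rubio de Francia [13], put
$$v_i=\sum_{l\ge0}(2\|M\|)^{-l}M^lu_i,\qquad \rho_i=v_i^{1/\kappa},\qquad h_i=\rho_i^2\,\theta_i^*e .$$
Then $\rho_i\in L^\nu$ and $Mv_i\le Cv_i$. Moreover $h_i\ge\theta_j^*e$ on $\mathcal O_i\cap\mathcal O_j$.

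Let $\Sigma$ be the set of measurable choices of an index $\sigma(x)$ with $x\in\mathcal O_{\sigma(x)}$, modulo null sets. It is a complete metric space for convergence in measure. Put $g_\sigma(x)=h_{\sigma(x)}(x)$.

PROPOSITION 3.3. *If every $g_\sigma$ belongs to $\mathcal R(\mathcal O)$, then some $g_\sigma$ is a Stokes metric.*

*Proof.* Fix $i$ and $k\in\{m,n-m-1\}$, and work in $(\Omega^k\oplus\Omega^{k+1})(U_i,g_\sigma)$. Let $F_\sigma$ be the space of pairs $(\omega,d_i\omega)$ supported in $\operatorname{supp}\chi_i$. Let $G_\sigma$ be the closure of the pairs $(\beta,d\beta)$ with $\beta\in C_c^\infty(U_i)$. We claim that $Z=\{\sigma:F_\sigma\subset G_\sigma\}$ is a dense $G_\delta$.

For a pair $\xi$ of test forms, the norm $\|\xi\|_\sigma$ is continuous in $\sigma$, by dominated convergence. So $\operatorname{dist}(\xi,G_\sigma)$ is an infimum of continuous functions.

On the other hand, $F_\sigma$ is the annihilator, for the pairing $[\cdot,\cdot]$ used in Lemma 2.2, of a space $P$ of test pairs that does not depend on $\sigma$. This space is spanned by the pairs $(\beta,d\beta)$ and the pairs supported outside $\operatorname{supp}\chi_i$. Thus
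$$\operatorname{dist}(\xi,F_\sigma)=\sup_{0\ne\eta\in P}\frac{|[\xi,\eta]|}{\|\eta\|_\sigma}$$
is a supremum of continuous functions. The set $Z$ is defined by the inequalities $\operatorname{dist}(\xi,G_\sigma)-\operatorname{dist}(\xi,F_\sigma)\le0$, for $\xi$ in a countable uniformly dense set of test pairs. The left sides are upper semicontinuous, so $Z$ is a $G_\delta$.

Since $Mv_i\le Cv_i$, Jensen's inequality shows that the standard mollifiers are uniformly bounded on $L^2(v_i)$. By duality they are uniformly bounded on $L^2(1/v_i)$. They therefore converge strongly on both spaces. In the degrees concerned, the weights of $h_i$ are among $v_i$, $1$ and $1/v_i$. So $\sigma\in Z$ whenever $g_\sigma$ is comparable to $h_i$ on $\mathcal O_i$. Such $\sigma$ are dense: change any $\sigma$ to $i$ on the part of $\mathcal O_i$ where $L^{-1}h_i\le g_\sigma\le Lh_i$ fails, and let $L\to\infty$. This proves the claim.

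By Baire's theorem, one $\sigma$ works for all $i$ and $k$. For this metric, each $\chi_i$ maps $\operatorname{dom}d$ into the graph closure $\overline{\mathcal S}$. So each $1-\chi_i$ acts as the identity on $\operatorname{dom}d/\overline{\mathcal S}$. The product of these functions is zero, so $\mathcal S$ is a core. $\square$

It remains to check the hypothesis of the proposition. Since there are finitely many charts, it suffices to estimate each $h_i$ in each $U_j$. Let $\mu_1\ge\dots\ge\mu_n$ be the singular values of $(\theta_i\theta_j^{-1})'$, let $\mathcal J$ be their product, and put $\rho=\rho_i\circ\theta_i\theta_j^{-1}$. In the notation of (1.1),
$$\lambda_l=\rho\mu_l\ge1,\qquad \mu_1^\nu\in L^1,\qquad \rho^\nu\mathcal J\in L^1,$$
the last by change of variables.

3.4. *Quasiconformal manifolds.* Take charts that are relatively compact in larger charts. By Gehring's theorem [9], the changes of charts have derivatives in $L^\nu$ for some $\nu>n$. All the $\lambda_l$ are comparable to
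$$\rho\mathcal J^{1/n}=(\rho^\nu\mathcal J)^{1/\nu}\,\mathcal J^{1/n-1/\nu}.$$
By Hölder's inequality this function lies in $L^s$, where $\frac1s=\frac1\nu+\frac n\nu\big(\frac1n-\frac1\nu\big)<\frac1n$. The weights in degree $k$ are comparable to $\lambda_1^{n-2k}$. So Definition 1.1 holds with $1/q-1/p=1/s$.

3.5. *Manifolds differentiable of order $\nu>n(n+1)$.* For $k\ge n/2$, put $\ell=(\lambda_1\cdots\lambda_k)^{1/k}\geq 1$. If $\rho\le\ell^{1/2}$, then $\mu_1^\nu\ge\ell^{\nu/2}$. Otherwise
$$\rho^\nu\mathcal J=\rho^{\nu-n}\lambda_1\cdots\lambda_n\ge\ell^{(\nu-n)/2+k}\ge\ell^{\nu/2}.$$
Hence $\lambda_1\cdots\lambda_k\in L^{\nu/(2k)}$.

The weights in degree $m$ are at most $\lambda_1\cdots\lambda_{n-m}$. The inverses of the weights in degree $m+1$ are at most $\lambda_1\cdots\lambda_{m+1}$. By Hölder's inequality, Definition 1.1 holds with
$$\frac1p=\frac12-\frac{n-m}\nu,\qquad\frac1q=\frac12+\frac{m+1}\nu,\qquad \frac1q-\frac1p=\frac{n+1}\nu<\frac1n .$$

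In both families, every cover of the kind considered carries a Stokes metric, and so does the union of two such covers. By Theorem 2.4, these manifolds have a finitely summable signature operator, unique up to unbounded homotopy.
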